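\documentclass[10pt, a4paper, reqno, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\ord}{ord}

\title[Growth numbers over CM fields]{Growth numbers of elliptic curves in anticyclotomic $\Z_p$-extensions of CM fields}
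\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we show that the growth of the rank of an elliptic curve along an anticyclotomic $\Z_p$-extension of a CM field is not determined by the root number: every integer $c\ge0$ occurs as a growth number. This answers in the negative the growth number problem of Kundu and Lei. We also show that, for primes of degree greater than one, the non-vanishing theorems of Cornut and Vatsal cannot be extended to all but finitely many ring class characters. Finally, for certain biquadratic fields, we compute the growth number of every anticyclotomic $\Z_p$-extension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the extension to CM fields of the conjectures made by Mazur in \cite{Maz84} on the arithmetic of elliptic curves over the $\Z_p$-extensions of an imaginary quadratic field. We begin by recalling what is known.

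Let $p$ be an odd prime, $F$ a totally real field of degree $d$ and $K/F$ a CM extension, with quadratic character $\eta$. Let $E/F$ be an elliptic curve of conductor $\n$, and consider the assumptions
\begin{gather}
\text{$E$ is modular and has no complex multiplication;}\tag{Mod}\label{ass:mod}\\
\text{$\n$ is prime to the discriminant of $K/F$.}\tag{Disc}\label{ass:disc}
\end{gather}
Given a $\Z_p$-extension $K_\infty/K$ with layers $K_n$, we say that $E$ has \emph{growth number} $c$ in $K_\infty$ if
\[
\rk_\Z E(K_n)=cp^n+O(1)\qquad\text{and}\qquad \cork_{\Z_p}\Sel_{p^\infty}(E/K_n)=cp^n+O(1).
\]
The extension is \emph{anticyclotomic} if it is pro-dihedral over $F$. The compositum $K^{\ac}$ of all such extensions has Galois group $\Gamma_K\cong\Z_p^d$ over $K$. If $\p\mid p$ is a prime of $F$ with $F_\p=\Q_p$, exactly one of them is unramified outside $\p$, and we denote it by $K^\p_\infty$. The next result combines the generalisation by Cornut and Vatsal of their theorems \cite{Cor02, Vat02} with the work of Nekov\'a\v{r} on the Euler system of CM points.

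\begin{theorem}[\cite{CV07, Nek07, Nek12}]\label{th:degree-one}
Assume \eqref{ass:mod} and \eqref{ass:disc}, let $F_\p=\Q_p$ and let $\n'$ be the prime-to-$\p$ part of $\n$. Then $E$ has growth number $0$ in $K_\infty^\p$ if $(-1)^d\eta(\n')=1$, and growth number $1$ otherwise.
\end{theorem}

When $\p\nmid\n$, the sign in the statement is the root number $w(E/K)$. For $F=\Q$ there is only one anticyclotomic $\Z_p$-extension. For $d>1$ there are infinitely many, and two questions arise.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{q:growth} Suppose that $E$ has good ordinary reduction above $p$. Is its growth number in $K_\infty$ equal to $1$ when $K_\infty$ is anticyclotomic and $w(E/K)=-1$, and equal to $0$ in all other cases?
\item\label{q:CV} Let $\p$ be a prime of $F$ of arbitrary degree. Is $\ord_{s=1}L(E/K,\chi,s)\le1$ for all but finitely many ring class characters $\chi$ of $\p$-power conductor?
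\end{enumerate}

Question \ref{q:growth} is the case of elliptic curves of the extension of Mazur's growth number conjecture proposed by Kundu and Lei. We refer to \cite{KL25} and \cite[Section 4]{Lim26} for results in its favour. Question \ref{q:CV} asks whether Mazur's non-vanishing conjecture holds over $F$ in its original form. For each large $n$, the theorems of \cite{CV07} provide some character of conductor $\p^n$ with minimal order of vanishing, and the passage to all characters by Galois conjugation is available only if $F_\p=\Q_p$.

Both questions have a negative answer. Our first result shows that the growth number can be prescribed at will.

\begin{theorem}\label{th:every-c}
Let $E/\Q$ be an elliptic curve with multiplicative reduction at $2$ and good reduction at $p$, and let $c\ge0$ be an integer. There exist a CM extension $K/F$ and an anticyclotomic $\Z_p$-extension $K_\infty/K$ such that:
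\begin{enumerate}[label=(\roman*)]
\item $p$ splits completely in $K$, and $E/F$ satisfies \eqref{ass:mod} and \eqref{ass:disc};
\item $w(E/K,\chi)=(-1)^c$ for every character $\chi$ of $\Gamma_K$ of finite order;
\item $E$ has growth number $c$ in $K_\infty$.
\end{enumerate}
\end{theorem}

By the Chinese remainder theorem, for every odd $p$ there are such curves with ordinary reduction at $p$. Hence \ref{q:growth} fails for every odd $p$ and for both root numbers. Our second result concerns the ring class tower of a single prime.

\begin{theorem}\label{th:single-prime}
Let $E/\Q$ be an elliptic curve with good reduction at $p$ and with a prime of multiplicative reduction, and let $m\ge1$. There is a CM extension $K/F$, with $d=2^m$ and $p$ inert in $F$, such that:
\begin{enumerate}[label=(\roman*)]
\item $E/F$ satisfies \eqref{ass:mod} and \eqref{ass:disc};
\item $w(E/K,\chi)=(-1)^m$ for every character $\chi$ of $\Gamma_K$ of finite order;
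\item for every odd $j$ with $1\le j\le m$ and every $n\ge0$, at least $p^{2^jn}$ of the $p^{dn}$ characters $\chi$ of $\Gamma_K$ of order dividing $p^n$ satisfy
\[
\ord_{s=1}L(E/K,\chi,s)\ge m-j+1.
\]
\end{enumerate}
\end{theorem}

Taking $j=1$, we find infinitely many ring class characters of $p$-power conductor at which the order of vanishing is at least $m$. For even $m$, the case $j=m-1$ shows that the number of exceptions to \ref{q:CV} can be at least the square root of the number of characters. For odd $m\ge3$, infinitely many character components of the Heegner points vanish, although the root number is $-1$ (Corollary \ref{cor:heegner}).

These theorems give no information on the remaining $\Z_p$-extensions contained in $K^{\ac}$. When the reduction at $p$ is multiplicative and $K$ is biquadratic, we can treat all of them.

\begin{theorem}\label{th:biquadratic}
Let $E/\Q$ be an elliptic curve of conductor $N$ with multiplicative reduction at $p$. Let $k$ and $k'$ be imaginary quadratic fields such that $p$ is inert in $k$ and split in $k'$, and such that $D_k$ is prime to $ND_{k'}$. Put $K=kk'$ and suppose that $L(E/K,1)\ne0$. Then:
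\begin{enumerate}[label=(\roman*)]
\item $w(E/K,\chi)=1$ for every character $\chi$ of $\Gamma_K\cong\Z_p^2$ of finite order;
\item $E$ has growth number $2$ in $Kk^{\ac}$;
\item $E$ has growth number $0$ in every other anticyclotomic $\Z_p$-extension of $K$.
\end{enumerate}
\end{theorem}

The mechanism behind the three results is simple. If a $\Z_p$-extension of $K$ comes from a CM subfield over which $E$ is defined, then the $L$-functions along it factorise, and $w(E/K)$ records only the product of the signs of the factors. The use of root numbers of self-dual constituents to produce large ranks is classical, see for instance \cite{Roh96} and \cite{MR07}. What requires some care is to prescribe the signs one by one. For this we use dyadic primes of large degree, at which there are many ramified quadratic characters.

Theorem \ref{th:biquadratic}(iii) is obtained by propagating the finiteness of $\Sel_{p^\infty}(E/K)$ along the tower, by the control argument of Mazur \cite{Maz72} and Greenberg \cite[Section 3]{Gre99}. Greenberg observed that this argument breaks down when the Tate period is a universal norm, as happens in the setting of Bertolini and Darmon \cite{BD97}. The transcendence of the Tate period \cite{BDGP96} will show that this occurs for exactly one anticyclotomic $\Z_p$-extension of $K$.

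We stress the limits of these results. All our examples arise by base change. We prove nothing about Mazur's original conjecture over imaginary quadratic fields, and we do not decide \ref{q:growth} for extensions which are not anticyclotomic. Nor do we decide either question when $K$ has no proper CM subfield.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the facts that we need on root numbers and quadratic twists, and explains how Theorem \ref{th:degree-one} follows from the literature. Theorem \ref{th:every-c} is proved in Section \ref{sec:every-c} and Theorem \ref{th:single-prime} in Section \ref{sec:single-prime}. Section \ref{sec:iwasawa} contains the Iwasawa-theoretic argument and the proof of Theorem \ref{th:biquadratic}.

\subsection{Notation and assumptions}
The prime $p$ is always odd, and we fix embeddings of $\bar\Q$ in $\C$ and in $\bar\Q_p$. We write $G_L$ for the absolute Galois group of a field $L$, and $D_k$ for the discriminant of a quadratic field $k$. Characters of Galois groups are identified with id\`ele class characters by class field theory. The twist of $E$ by the character of $F(\sqrt a)/F$ is denoted by $E^{a}$. Implied constants may depend on everything except $n$.

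\section{Root numbers and quadratic twists}\label{sec:prelim}

\subsection{Anticyclotomic characters}\label{sec:characters}
Let $\chi$ be a character of $\Gamma_K$ of finite order. It is unramified outside $p$. For an id\`ele $a$ of $F$ we have $\chi(a)^2=\chi(a\bar a)=1$, and hence $\chi(a)=1$ because $\chi$ has odd order. Thus $\chi$ is a ring class character whose conductor is supported above $p$.

Let $K'\supseteq K$ be a CM field such that $[K':K]$ is a power of $2$. Then $K'K^{\ac}\subseteq K'^{\ac}$ and $K'\cap K^{\ac}=K$, so restriction gives a surjection
\begin{equation}\label{eq:surjection}
\Gamma_{K'}\twoheadrightarrow\Gamma_K.
\end{equation}
In particular, if $K_\infty/K$ is an anticyclotomic $\Z_p$-extension, then so is $K'K_\infty/K'$, and its layers are the fields $K'K_n$.

\subsection{Root numbers}
Assume \eqref{ass:mod}. For a ring class character $\chi$, the Rankin--Selberg $L$-function $L(E/K,\chi,s)$ is entire and satisfies a functional equation relating $s$ and $2-s$, with sign $w(E/K,\chi)\in\{\pm1\}$. This sign is a product of local signs, indexed by the places of $F$, and the local sign at a prime which splits in $K$ does not depend on $\chi$. Under \eqref{ass:disc} we have
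\begin{equation}\label{eq:sign}
w(E/K)=(-1)^d\eta(\n).
\end{equation}
For these facts see \cite[Section 1]{CV07}.

\begin{lemma}\label{lem:constant-sign}
If every prime of $F$ above $p$ splits in $K$, then $w(E/K,\chi)=w(E/K)$ for every character $\chi$ of $\Gamma_K$ of finite order.
\end{lemma}

\begin{proof}
It is enough to show that $\chi_v=1$ at every place $v$ of $F$ which does not split in $K$. This is clear if $v$ is archimedean. Otherwise $v\nmid p$, so $\chi_v$ factors through $K_v^\times/F_v^\times\mathcal O_{K_v}^\times$. This group has order at most $2$, while $\chi$ has odd order.
\end{proof}

\subsection{Quadratic twists}
We shall construct our fields by means of the following lemma.

\begin{lemma}\label{lem:approximation}
Let $M$ be a totally real field and $\Sigma$ a finite set of primes of $M$. Given classes $b_v\in M_v^\times/M_v^{\times2}$ for $v\in\Sigma$, there is a totally positive non-square $a\in M^\times$ whose class at each $v\in\Sigma$ is $b_v$.
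\end{lemma}

\begin{proof}
Add to $\Sigma$ a further prime, with the class of a uniformiser, and apply weak approximation at these primes and at the real places.
\end{proof}

Elliptic curves over $\Q$ are modular \cite{BCDT01}, and modularity is preserved by quadratic twists and by quadratic base change \cite{Lan80}. A curve with a prime of multiplicative reduction has no complex multiplication. Therefore, if $E/\Q$ has such a prime and $M$ is reached from $\Q$ by a chain of totally real quadratic extensions, then $E/M$ and all its quadratic twists satisfy \eqref{ass:mod}. All the totally real fields that we construct are of this kind.

\begin{lemma}\label{lem:conductor}
Let $v$ be a prime of $F$ and $a\in F^\times$.
\begin{enumerate}[label=(\roman*)]
\item If $E$ has good reduction at $v$, then the conductor of $E^a$ has even exponent at $v$.
\item If $E$ has multiplicative reduction at $v$, then the conductor of $E^a$ has odd exponent at $v$ if and only if $F_v(\sqrt a)/F_v$ is unramified (possibly trivial).
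\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the character of $F_v(\sqrt a)/F_v$. If $\psi$ is unramified, the exponent is unchanged. Otherwise, in both cases, inertia acts on the $\ell$-adic Tate module of $E^a$ (for $v\nmid\ell$) through $\psi$ times a unipotent representation. There are then no inertia invariants, and the exponent is twice the conductor exponent of $\psi$.
\end{proof}

\begin{lemma}\label{lem:additivity}
Let $V$ be a finite subgroup of $F^\times/F^{\times2}$ represented by totally positive elements, and put $K'=K(\sqrt V)$. Let $K_\infty/K$ be an anticyclotomic $\Z_p$-extension in which $E^a$ has growth number $c_a$, for each $a\in V$. Then $E$ has growth number $\sum_{a\in V}c_a$ in $K'K_\infty/K'$.
\end{lemma}

\begin{proof}
The field $F(\sqrt V)$ is totally real, so $[K':K]=\#V$. As $p$ is odd, we have $\Gal(K'K_n/K_n)\cong\Gal(K'/K)$. Hence the Weil restriction of $E$ from $K'K_n$ to $K_n$ is isogenous to $\prod_{a\in V}E^a$. Ranks and Selmer coranks are invariant under Weil restriction and isogeny.
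\end{proof}

\subsection{Primes of degree one}
For completeness we indicate how Theorem \ref{th:degree-one} is deduced from the results quoted there.

\begin{proof}[Proof of Theorem \ref{th:degree-one}]
Let $\delta\in\{0,1\}$ be defined by $(-1)^\delta=(-1)^d\eta(\n')$. The group $\Gal(K_\infty^\p/K)$ is the quotient of the Galois group of the ring class tower of conductor $\p^\infty$ by its torsion subgroup. Let $n$ be sufficiently large.

Suppose that $\delta=0$. By \cite[Theorem 1.4]{CV07}, there is a character $\chi$ of $\Gal(K_\infty^\p/K)$ of exact order $p^n$ with $L(E/K,\chi,1)\ne0$. By \cite[Theorem A]{Nek12}, this implies that the $\chi$-part of $\Sel_{p^\infty}(E/K_n)$ is finite, provided that some element of $G_F\smallsetminus G_K$ acts on $T_pE$ with exactly one eigenvalue in $\{\pm1\}$. Such an element exists. Indeed, the image of $G_K$ is open \cite{Ser72}, so we may multiply a complex conjugation by an element of $G_K$ acting as $\operatorname{diag}(1,1+p^t)$ in its eigenbasis, for large $t$.

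Suppose that $\delta=1$. Then $E$ is parametrised by a Shimura curve whose quaternion algebra is split at $\p$. By \cite[Theorem 4.1]{CV07}, there are a character $\chi$ of exact order $p^n$ and a CM point whose image in $E$ has non-torsion $\chi$-component. By \cite[Theorem 3.2]{Nek07}, the $\chi$-part of $E(K_n)$ then has rank one and the $\chi$-part of the Shafarevich--Tate group is finite.

The characters of exact order $p^n$ are all conjugate over $\Q_p$. Therefore both the rank and the Selmer corank increase by $\delta(p^n-p^{n-1})$ from $K_{n-1}$ to $K_n$. Summing over $n$ gives the result.
\end{proof}

\begin{example}
Let $E=X_0(11)$ and $p=3$, a prime of good ordinary reduction. The prime $11$ splits in $k=\Q(\sqrt{-7})$, so $E$ and $E^5$ both have growth number $1$ in $k^{\ac}$. Over $K=\Q(\sqrt{-7},\sqrt5)$ the root number of $E$ is $(-1)^2=1$. Nevertheless, by Lemma \ref{lem:additivity}, the growth number of $E$ in $Kk^{\ac}$ is $2$.
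\end{example}

\section{Prescribing the growth number}\label{sec:every-c}

In this section we prove Theorem \ref{th:every-c}. Let $E$, $p$ and $c$ be as in its statement, and let $N$ be the conductor of $E$. Fix $r\ge1$ with $2^r>c$, put $V=\F_2^r$ and choose distinct non-zero vectors $x_1,\dots,x_c\in V$. Define
\[
I=\begin{cases}\{1,\dots,c\}&\text{if $c$ is even;}\\ \{0,1,\dots,c\}&\text{if $c$ is odd,}\end{cases}
\qquad V_0=\{0\},\qquad V_i=\{0,x_i\}\quad(1\le i\le c).
\]
For $x\in V$, let $\nu(x)$ be the number of $i\in I$ such that $x\in V_i$. Then $\nu(0)=\#I$ is even, $\nu(x_i)=1$ for each $i$, and $\nu(x)=0$ for all other $x$. Thus
\begin{equation}\label{eq:nu}
\text{$\nu(x)$ is odd if and only if $x\in\{x_1,\dots,x_c\}$.}
\end{equation}
We shall realise $(-1)^{\nu(x)}$ as the root number in a family of quadratic twists indexed by $V$.

\subsection{Choosing the base field}
Starting from $\Q$, use Lemma \ref{lem:approximation} to make $r$ successive totally real quadratic extensions in which all primes above $2p$ split. Then make $r$ more, in which all primes above $p$ split and all primes above $2$ are inert. We obtain a totally real field $F_0$ of even degree in which $p$ splits completely. It has $2^r\ge c+1$ primes above $2$, each of local degree $2^r$. Choose distinct primes $v_i\mid2$ of $F_0$, for $i\in I$.

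Apply Lemma \ref{lem:approximation} again to choose a totally positive $b\in F_0$ such that, in $K_0=F_0(\sqrt{-b})$, the primes $v_i$ are inert and all other primes above $Np$ split. Let $\eta_0$ be the character of $K_0/F_0$ and $\mathfrak d_0$ its discriminant. Note that $\mathfrak d_0$ is prime to $Np$.

\subsection{Choosing the twists}
For $i\in I$, let $Q_i=F_{0,v_i}^\times/F_{0,v_i}^{\times2}$. This is an $\F_2$-vector space of dimension $2^r+2$. The classes whose square root generates an unramified extension form a line $U_i\subseteq Q_i$. Since $\dim Q_i/U_i\ge r$, there is a linear map
\[
f_i\colon V\longrightarrow Q_i\qquad\text{with}\qquad f_i^{-1}(U_i)=V_i.
\]

Let $e_1,\dots,e_r$ be the standard basis of $V$, and let $u_1,\dots,u_r$ be distinct primes of $F_0$ not dividing $Np\mathfrak d_0$. By Lemma \ref{lem:approximation}, there are totally positive elements $a_1,\dots,a_r\in F_0$ such that:
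\begin{itemize}
\item the class of $a_j$ in $Q_i$ is $f_i(e_j)$, for every $i\in I$;
\item $a_j$ is a square at every prime dividing $p\mathfrak d_0$;
\item $a_j$ has odd valuation at $u_j$ and even valuation at $u_{j'}$ for $j'\ne j$.
\end{itemize}
Let $x\mapsto a(x)$ be the homomorphism $V\to F_0^\times/F_0^{\times2}$ sending $e_j$ to $a_j$. It is injective by the last condition.

\begin{proposition}\label{prop:signs}
Let $\n_x$ be the conductor of $E^{a(x)}$ over $F_0$. Then $\n_x$ is prime to $p\mathfrak d_0$, and
\[
(-1)^{[F_0:\Q]}\eta_0(\n_x)=(-1)^{\nu(x)}.
\]
\end{proposition}

\begin{proof}
At a prime dividing $p\mathfrak d_0$, the curve $E$ has good reduction and $a(x)$ is a square. This gives the first claim.

As $[F_0:\Q]$ is even, it remains to count the primes $v$ which are inert in $K_0$ and have odd exponent in $\n_x$. By Lemma \ref{lem:conductor}(i), such a prime divides $N$. By the choice of $K_0$, it is then one of the $v_i$. The curve $E$ has multiplicative reduction at $v_i$. By Lemma \ref{lem:conductor}(ii), the exponent of $v_i$ in $\n_x$ is odd if and only if $f_i(x)\in U_i$, that is, if and only if $x\in V_i$.
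\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{th:every-c}]
Put $F=F_0(\sqrt{a_1},\dots,\sqrt{a_r})$ and $K=FK_0$. The prime $p$ splits completely in $K_0$ and the $a_j$ are squares above $p$, so $p$ splits completely in $K$. The extension $K/F$ is unramified above $N$, because $K_0/F_0$ is. Together with the discussion after Lemma \ref{lem:approximation}, this proves (i).

By \eqref{eq:sign}, \eqref{eq:nu} and Proposition \ref{prop:signs},
\[
w(E/K)=\prod_{x\in V}w(E^{a(x)}/K_0)=(-1)^c.
\]
Hence (ii) follows from Lemma \ref{lem:constant-sign}.

Finally, let $\p$ be a prime of $F_0$ above $p$, so that $F_{0,\p}=\Q_p$. By Proposition \ref{prop:signs}, Theorem \ref{th:degree-one} applies to each $E^{a(x)}$ over $K_0$. By \eqref{eq:nu}, the growth number of $E^{a(x)}$ in $(K_0)_\infty^\p$ is $1$ if $x\in\{x_1,\dots,x_c\}$ and $0$ otherwise. Lemma \ref{lem:additivity} now gives (iii) for $K_\infty=K\cdot(K_0)_\infty^\p$.
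\end{proof}

\begin{remark}
At a prime of odd residue characteristic, the group corresponding to $Q_i/U_i$ has order $2$. With such primes alone, the sign in Proposition \ref{prop:signs} would be $\pm1$ times a character of $V$, and the construction would give only $c=0$ and powers of $2$. This is the reason for the assumption on the reduction at $2$.
\end{remark}

\section{Vanishing in the ring class tower of a single prime}\label{sec:single-prime}

Let $E$, $p$ and $m$ be as in Theorem \ref{th:single-prime}. Let $N$ be the conductor of $E$ and $\ell$ a prime of multiplicative reduction. Fix an imaginary quadratic field $k$ in which $\ell$ is inert and all other primes dividing $Np$ split.

A prime cannot be inert in a biquadratic extension, so we replace the multiquadratic extension of Section \ref{sec:every-c} by a chain. Using Lemma \ref{lem:approximation}, choose totally real quadratic extensions
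\[
\Q=M_0\subset M_1\subset\dots\subset M_m
\]
in which $p$ remains inert, subject to the following conditions at $\ell$. The prime $\ell$ ramifies in $M_1$. For $i\ge2$, one prime of $M_{i-1}$ above $\ell$ splits in $M_i$ and all the others ramify. Thus, for $i\ge1$, the field $M_i$ has exactly $i$ primes above $\ell$, all with residue field $\F_\ell$. Write $M_i=M_{i-1}(\sqrt{a_i})$ and $L_i=M_ik$.

\begin{lemma}\label{lem:alternating}
For $0\le i\le m$, the curve $E/M_i$ and the extension $L_i/M_i$ satisfy \eqref{ass:disc}. Moreover, $w(E/L_i,\chi)=(-1)^i$ for every character $\chi$ of $\Gamma_{L_i}$ of finite order.
\end{lemma}

\begin{proof}
The extension $L_i/M_i$ is unramified above $N$, which gives \eqref{ass:disc}. The primes of $M_i$ dividing $N$ but not $\ell$ split in $L_i$. Those above $\ell$ have residue field $\F_\ell$, so they are inert in $L_i$, and each has exponent $1$ in the conductor of $E/M_i$. By \eqref{eq:sign}, we get $w(E/L_0)=(-1)^{1+1}=1$ and $w(E/L_i)=(-1)^{2^i+i}=(-1)^i$ for $i\ge1$. Since $p$ splits in $k$, we conclude by Lemma \ref{lem:constant-sign}.
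\end{proof}

\begin{proof}[Proof of Theorem \ref{th:single-prime}]
Take $F=M_m$ and $K=L_m$. Parts (i) and (ii) follow from Lemma \ref{lem:alternating} and the discussion after Lemma \ref{lem:approximation}.

Let $j\le m$ be odd and let $\chi_j$ be a character of $\Gamma_{L_j}\cong\Z_p^{2^j}$ of order dividing $p^n$. For $i\ge j$, denote by $\chi_i$ its pullback to $\Gamma_{L_i}$. By \eqref{eq:surjection}, the $p^{2^jn}$ choices of $\chi_j$ give distinct characters $\chi_m$ of $\Gamma_K$. For $j<i\le m$, the Artin formalism gives
\[
L(E/L_i,\chi_i,s)=L(E/L_{i-1},\chi_{i-1},s)\,L(E^{a_i}/L_{i-1},\chi_{i-1},s).
\]
Comparing signs and using Lemma \ref{lem:alternating}, we find that $w(E^{a_i}/L_{i-1},\chi_{i-1})=-1$. We also have $w(E/L_j,\chi_j)=-1$, as $j$ is odd. Hence
\[
L(E/K,\chi_m,s)=L(E/L_j,\chi_j,s)\prod_{i=j+1}^mL(E^{a_i}/L_{i-1},\chi_{i-1},s)
\]
is a product of $m-j+1$ entire functions, each of which vanishes at $s=1$.
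\end{proof}

For odd $m$ the root number is $-1$, and $E/F$ is parametrised by the Shimura curves attached to the quaternion algebra determined by the local signs. As usual, we map these curves to their Jacobians by means of the Hodge class.

\begin{corollary}\label{cor:heegner}
In the setting of Theorem \ref{th:single-prime}, let $m\ge3$ be odd. For every $n\ge0$, there are at least $p^{dn/4}$ characters $\chi$ of $\Gamma_K$ of order dividing $p^n$ such that every Heegner point attached to $K$ on these Shimura curves has zero $\chi$-component in $E(K^{\mathrm{ab}})\otimes\C$.
\end{corollary}

\begin{proof}
Taking $j=m-2$, we obtain $p^{dn/4}$ characters with $L'(E/K,\chi,1)=0$. By the Gross--Zagier formula of Yuan, Zhang and Zhang \cite[Theorem 1.2]{YZZ13}, the N\'eron--Tate height of each $\chi$-component is a multiple of this derivative.
\end{proof}

\section{Iwasawa theory over biquadratic fields}\label{sec:iwasawa}

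\subsection{A criterion for bounded growth}
In this subsection $K$ is any number field and $E/K$ is an elliptic curve satisfying the following assumptions:
\begin{gather}
\text{$E$ has split multiplicative reduction at every $v\mid p$, with Tate period $q_v$;}\tag{Tate}\label{ass:tate}\\
\text{$\Sel_{p^\infty}(E/K)$ is finite.}\tag{Fin}\label{ass:fin}
\end{gather}
Let $\lambda\colon G_K\to\Q_p$ be a non-zero continuous homomorphism. It cuts out a $\Z_p$-extension $K_\infty/K$, with Galois group $\Gamma$, and it has local components $\lambda_v\colon K_v^\times\to\Q_p$. For each prime $v$ of $K$, fix a prime of $K_\infty$ above it, let $K_{\infty,v}$ be the union of the completions of the layers, and put
\[
C_v=\ker\bigl(H^1(K_v,E)\to H^1(K_{\infty,v},E)\bigr)=H^1\bigl(K_{\infty,v}/K_v,E(K_{\infty,v})\bigr).
\]
The next two statements follow the method of \cite[Section 3]{Gre99}. We give the proofs, since we need them for arbitrary $\Z_p$-extensions.

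\begin{lemma}\label{lem:local}
Suppose that $\lambda_v(q_v)\ne0$ for every $v\mid p$. Then $C_v$ is finite for all $v$ and trivial for almost all $v$.
\end{lemma}

\begin{proof}
If $v\nmid p$, then $K_{\infty,v}/K_v$ is unramified. By \cite[Proposition I.3.8]{Mil06}, the group $C_v$ embeds in the first cohomology group of the group of components of the N\'eron model. It is therefore finite, and trivial if $E$ has good reduction at $v$.

Let $v\mid p$, and let $L/K_v$ be a finite subextension of $K_{\infty,v}/K_v$, with cyclic Galois group $G$. The Tate uniformisation gives an exact sequence $0\to q_v^\Z\to L^\times\to E(L)\to0$. By Hilbert's Theorem 90 and the periodicity of the cohomology of $G$,
\[
H^1(G,E(L))\cong\ker\bigl(\Z/\#G\,\Z\to K_v^\times/N_{L/K_v}L^\times\cong G\bigr),
\]
where the map sends $1$ to $q_v$. The kernel has the same order as the cokernel. The cokernel is a quotient of $\lambda(G_{K_v})/\lambda_v(q_v)\Z_p$, which is a finite group independent of $L$. As $C_v$ is the increasing union of the groups $H^1(G,E(L))$, it is finite.
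\end{proof}

\begin{proposition}\label{prop:bounded}
Assume \eqref{ass:tate} and \eqref{ass:fin}. If $\lambda_v(q_v)\ne0$ for every $v\mid p$, then $E$ has growth number $0$ in $K_\infty$.
\end{proposition}

\begin{proof}
Since $\Gamma$ has cohomological dimension $1$, the restriction map
\[
H^1(K,E[p^\infty])\longrightarrow H^1(K_\infty,E[p^\infty])^\Gamma
\]
is surjective. Let $S$ be the inverse image of $\Sel_{p^\infty}(E/K_\infty)^\Gamma$. There is an exact sequence
\[
0\longrightarrow\Sel_{p^\infty}(E/K)\longrightarrow S\longrightarrow\prod_vC_v,
\]
so $S$ is finite by \eqref{ass:fin} and Lemma \ref{lem:local}. Hence the Pontryagin dual $X$ of $\Sel_{p^\infty}(E/K_\infty)$ has finite $\Gamma$-coinvariants. By Nakayama's lemma and the structure theorem, $X$ is a finitely generated torsion $\Z_p[[\Gamma]]$-module. In particular $\dim_{\Q_p}X\otimes\Q_p<\infty$.

Let $B=E(K_\infty)[p^\infty]$ and $\Gamma_n=\Gal(K_\infty/K_n)$. The kernel of $\Sel_{p^\infty}(E/K_n)\to\Sel_{p^\infty}(E/K_\infty)$ is contained in $H^1(\Gamma_n,B)$. This group has the same corank as $H^0(\Gamma_n,B)=E(K_n)[p^\infty]$, so it is finite. We conclude that
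\[
\rk_\Z E(K_n)\le\cork_{\Z_p}\Sel_{p^\infty}(E/K_n)\le\dim_{\Q_p}X\otimes\Q_p
\]
for every $n$.
\end{proof}

\subsection{The Tate period}
From now on we keep the notation and hypotheses of Theorem \ref{th:biquadratic}. The prime $p$ is inert in the real quadratic subfield $F$ of $K$, and $p\mathcal O_F$ splits in $K$. For both primes $v\mid p$ of $K$, the completion $K_v$ is the unramified quadratic extension of $\Q_p$. Hence \eqref{ass:tate} holds, with the same period $q\in p\Z_p$ at both primes. As $K/\Q$ is abelian and $L(E/K,1)\ne0$, assumption \eqref{ass:fin} holds by \cite[Corollary 14.3]{Kat04}.

Let $\mu\colon G_k\to\Z_p$ and $\mu'\colon G_{k'}\to\Z_p$ cut out $k^{\ac}$ and $k'^{\ac}$. The non-trivial element of $\Gal(K/k)$ fixes $\mu|_{G_K}$ and changes the sign of $\mu'|_{G_K}$. These two restrictions are therefore linearly independent, and they form a basis of the space of continuous homomorphisms $\Gamma_K\to\Q_p$.

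\begin{lemma}\label{lem:period}
Let $\lambda=b\mu|_{G_K}+b'\mu'|_{G_K}$ with $b,b'\in\Q_p$, and let $v\mid p$. Then $\lambda_v(q)=0$ if and only if $b'=0$.
\end{lemma}

\begin{proof}
Let $\wp$ be the prime of $k'$ below $v$. Restriction of Galois characters corresponds to composition with the norm, so
\[
\lambda_v(q)=b\,\mu_p(q)+2b'\mu'_\wp(q).
\]
As $\mu$ is anticyclotomic and $q\in\Q_p$, we have $\mu_p(q)=\mu_p(\bar q)=-\mu_p(q)$, whence $\mu_p(q)=0$. It remains to prove that $\mu'_\wp(q)\ne0$.

Let $\pi$ generate a positive power of $\wp$, and put $\alpha=\pi/\bar\pi$. Since $\alpha$ is a unit outside $p$, global reciprocity gives $\mu'_\wp(\alpha)+\mu'_{\bar\wp}(\alpha)=0$. On the other hand,
\[
\mu'_{\bar\wp}(\alpha)=-\mu'_\wp(\bar\alpha)=\mu'_\wp(\alpha).
\]
Hence $\mu'_\wp(\alpha)=0$. The extension $k'^{\ac}/k'$ is ramified at some prime above $p$, and by symmetry at both. Thus $\mu'_\wp$ is non-zero on $\Z_p^\times$, and its kernel there consists of roots of unity.

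Suppose that $\mu'_\wp(q)=0$. Then the unit $q^{\ord_\wp(\alpha)}\alpha^{-\ord_p(q)}$ of $k'_\wp=\Q_p$ is a root of unity. Since $\ord_\wp(\alpha)\ne0$, it follows that $q$ is algebraic over $\Q$. This contradicts the theorem of \cite{BDGP96}, by which the Tate period of a curve with algebraic $j$-invariant is transcendental.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{th:biquadratic}]
Since $L(E/K,1)\ne0$, we have $w(E/K)=1$, and (i) follows from Lemma \ref{lem:constant-sign}.

For (ii), let $A$ be either $E$ or $E^{D_{k'}}$, and let $N_A$ be its conductor. Then $N_A$ is prime to $D_k$ and is exactly divisible by $p$. From the factorisation $L(E/K,s)=L(E/k,s)L(E^{D_{k'}}/k,s)$ we get $L(A/k,1)\ne0$. By \eqref{eq:sign}, it follows that $-\eta_k(N_A)=1$, where $\eta_k$ is the character of $k/\Q$. As $p$ is inert in $k$, we obtain
\[
-\eta_k(N_A/p)=-1.
\]
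By Theorem \ref{th:degree-one}, the curve $A$ has growth number $1$ in $k^{\ac}$. Over $k$, the curve $E^{D_{k'}}$ is isomorphic to $E^{D_kD_{k'}}$. Hence (ii) follows from Lemma \ref{lem:additivity}, applied to the group generated by the positive integer $D_kD_{k'}$.

Any other anticyclotomic $\Z_p$-extension of $K$ is cut out by a homomorphism $\lambda$ as in Lemma \ref{lem:period} with $b'\ne0$. Thus (iii) follows from Proposition \ref{prop:bounded}.
\end{proof}

\begin{remark}
Suppose that $L(E,1)\ne0$ and that $E$ has a second prime $\ell\ne p$ of multiplicative reduction, as is the case for $X_0(15)$ and $p=3$. Then the hypotheses of Theorem \ref{th:biquadratic} hold for infinitely many $K$. Indeed, by the theorem of Smith \cite{Smi25} and the $2$-converse theorem of \cite{OAI26}, the quadratic twists of any elliptic curve over $\Q$ have analytic rank at most one outside a set of density zero.

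If $p$ is inert in $k$ and the other primes dividing $N$ split, then $E^{D_k}$ has root number $1$. We may therefore choose such a field $k$ with $L(E^{D_k},1)\ne0$. If $\ell$ is inert in $k'$ and the other primes dividing $ND_k$ split, then $E^{D_{k'}}$ and $E^{D_kD_{k'}}$ both have root number $1$. These fields $k'$ have positive density, so $L(E/kk',1)\ne0$ for infinitely many of them. The two preprints just quoted are not used elsewhere in this article.
\end{remark}

\end{document}
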